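# A Short Proof that Information Increases Effort in Sequential Contests

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hinnosaar showed that a Tullock contest in which identical players move in successive groups has exactly one equilibrium, and that total effort rises with the information players have about each other's efforts. I give a short, self-contained proof of both theorems for arbitrary group sizes. Up to an explicit factor, each step of his recursion is the derivative of a single polynomial, the potential of the group that moves. This identity yields existence, uniqueness, and the ranking of contests, with no counting or interlacing of roots.

*JEL*: C72, C73, D72

*Keywords*: sequential contests, disclosure, potential games, real-rooted polynomials

## 1 Introduction

Lobbyists, research teams, and firms often commit resources after seeing what some of their rivals have spent. Hinnosaar (2018, 2024) solved the Tullock model of such competition for every schedule of public disclosures. His Characterization Theorem expresses the unique equilibrium through a recursively defined sequence of polynomials. His Information Theorem shows that more informative contests generate more effort.

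The statements are simple, but their proofs take twelve lemmas and two propositions. The central argument locates every root of every polynomial in the sequence, with separate cases for a simple and a double root at zero. A second interlacing argument handles another family of polynomials, and a separate comparative-statics lemma connects the two families.

In this paper, I derive both theorems from one application of the product rule. Suppose a group of $m$ players is added in front of a contest whose polynomial is $f$. Up to an explicit factor, the new polynomial is the derivative of $\frac{1-X}{X}f(X)^m$. Differentiation keeps roots inside an interval, and the logarithmic derivative is monotone between consecutive roots. These two facts replace the entire analysis of roots. They also show that first-order conditions identify global best responses. The Information Theorem then follows by comparing a contest with the one that has a single player in each period.

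**Literature:** Dixit (1987) studied contests with one leader, and Linster (1993) showed that the order of moves does not affect effort with two identical players. Glazer and Hassin (2000) solved the contest with three sequential players. Kahana and Klunover (2018), independently of Hinnosaar, treated any number of players moving one at a time. For arbitrary groups, Hinnosaar's is the only proof I know. My comparisons refer to its arXiv text; I have not examined the appendix of the journal version.

Several ingredients below are Hinnosaar's: the inverted best responses and their recursion, the measures of information, and the expansion (6). The case $m=1$ of identity (3) is also implicit in his calculation for fully sequential contests. I reprove everything that I use. My contribution is to use the identity for general $m$ to control the recursion, and to shorten the comparison of contests.

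Two further ideas are classical. The function that I differentiate comes from the ordinal potential for Cournot games in Monderer and Shapley (1996). Turning a polynomial recursion into a derivative is a standard way to show that roots are real; see Harper (1967), and Liu and Wang (2007) for a general treatment of such recursions. The first half of the proof of Lemma 1 is the textbook argument for the Gauss–Lucas theorem.

## 2 Model

A contest is a vector $\mathbf n=(n_1,\dots,n_T)$ of positive integers. The players $1,\dots,n$ are divided, in order, into groups $\mathcal I_1,\dots,\mathcal I_T$ of these sizes. In period $t$, the members of $\mathcal I_t$ see the sum $X_{t-1}$ of all earlier efforts and simultaneously choose efforts $x_i\ge0$. Thus $X_0=0$, and total effort is $X=X_T$. When $X>0$, player $i$ receives

$$
u_i=x_i\,h(X),\qquad h(X)=\frac{1-X}{X}. \tag{1}
$$

An equilibrium is a pure-strategy subgame-perfect equilibrium. The proofs are the same whether strategies depend on the whole history or only on its sum.

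Formula (1) leaves payoffs at $X=0$ undefined. In that event I give the unit prize to player $n$. If $n_T=1$, this choice is forced, since with any smaller share she would have no best response to $X_{T-1}=0$. If $n_T\ge2$, the choice is immaterial, since under any division some member of the last group would deviate from the all-zero profile.

## 3 Example

Hinnosaar's method works backward from total effort. The *inverted best response* $f_t(X)$ is the cumulative effort after period $t$ from which optimal play leads to the total $X$. Define the operator

$$
Df(X)=X(1-X)f'(X).
$$

The first-order condition of a player in period $t$ turns out to be $x_i=Df_t(X)$. Subtracting the efforts of that period from $f_t$ motivates the definition

$$
f_T(X)=X,\qquad f_{t-1}=(1-n_tD)f_t\quad(t=1,\dots,T). \tag{2}
$$

Each $f_t$ is a polynomial of degree $T-t+1$.

### 3.1 The Problem With Tracking Roots

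For the contest $(1,2,1)$, the recursion gives

$$
f_2=X^2,\qquad f_1=X^2(4X-3),\qquad f_0=X^2(12X^2-14X+3).
$$

Total effort should be the highest root of $f_0$, which is $(7+\sqrt{13})/12$. To justify this, one needs each polynomial to increase above its own highest root, and to be negative between its predecessor's highest root and its own. Here that can be checked by hand. In general, (2) is a difference of two oscillating polynomials, and its shape is not apparent.

### 3.2 Potential Approach

In the example, both $f_1$ and $f_0$ come from derivatives:

$$
f_1=-\big[X^3(1-X)\big]',\qquad f_0=-X^2\big[X(1-X)(4X-3)\big]'.
$$

The bracketed polynomials are $hf_2^2$ and $hf_1$. They are products, so their roots are known from the previous step.

The pattern is general. Since $h'=-1/X^2$, we have $Dh=-h$. The product rule therefore gives, for every polynomial $f$ and integer $m\ge1$,

$$
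-D\big(hf^m\big)=hf^{m-1}\,(1-mD)f. \tag{3}
$$

To interpret $hf^m$, suppose that $m$ players move first and share the cumulative effort $f(X)$ equally. Then $hf^m$ is a constant multiple of their ordinal potential $h(X)\prod_i x_i$. The proofs use only the identity, not this interpretation.

## 4 Characterization

Let $\underline X_t$ be the highest root of $f_t$. Appendix A.1 shows that $f_t$ increases strictly from $0$ to $1$ on $[\underline X_t,1]$. Write $f_t^{-1}$ for the inverse of this restriction.

**Theorem 1 (Hinnosaar's Characterization Theorem).** *Every contest has exactly one equilibrium. In it, player $i\in\mathcal I_t$ chooses*

$$
x_i^*(X_{t-1})=
\begin{cases}
\dfrac1{n_t}\Big[f_t\big(f_{t-1}^{-1}(X_{t-1})\big)-X_{t-1}\Big]&\text{if }X_{t-1}<1,\\[2mm]
0&\text{if }X_{t-1}\ge1.
\end{cases} \tag{4}
$$

*Total effort $X^*$ equals the highest root of $f_0$, and on the equilibrium path $x_i^*=[f_t(X^*)-f_{t-1}(X^*)]/n_t$.*

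The proof is in Appendices A.1 and A.2. Identity (3) implies that, for every $m$, the polynomial $(1-mD)f_t$ crosses each level in $[0,1)$ at most once on $(\underline X_t,1)$, and from below. I use this fact twice. With $m=1$, it makes each player's payoff single-peaked. With $m=n_t$, it shows that the group's first-order conditions have only one solution.

## 5 Information and Effort

The *measures of information* $\mathbf S(\mathbf n)=(S_1(\mathbf n),S_2(\mathbf n),\dots)$ are defined by

$$
\prod_{t=1}^T(1+n_tw)=1+\sum_{k\ge1}S_k(\mathbf n)\,w^k. \tag{5}
$$

Thus $S_k$ counts the sets of $k$ players who all move in different periods, and it is positive exactly when $k\le T$. Write $\mathbf S(\mathbf n)<\mathbf S(\widehat{\mathbf n})$ if the weak inequality holds at every level $k$ and the strict inequality holds at some level.

**Theorem 2 (Hinnosaar's Information Theorem).** *Total effort $X^*(\mathbf n)$ depends only on $\mathbf S(\mathbf n)$. If $\mathbf S(\mathbf n)<\mathbf S(\widehat{\mathbf n})$, then $X^*(\mathbf n)<X^*(\widehat{\mathbf n})$, unless $\mathbf n=(2)$ and $\widehat{\mathbf n}=(1,1)$.*

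The two contests may have different numbers of players and periods. In the exceptional pair both totals equal $1/2$. Hinnosaar excludes it by assuming more than two players.

The proof is in Appendix A.3. Let $p_k=(1-D)^kX$, which is the polynomial $f_0$ of the fully sequential contest with $k$ players. Identity (3) gives

$$
f_0=X-h\sum_{k\ge1}S_k(\mathbf n)\,p_k. \tag{6}
$$

Above the highest root of $p_T$, all of $p_1,\dots,p_T$ are positive. In that region, more information lowers $f_0$ and so raises its highest root. The same comparison shows that the equilibrium of a $T$-period contest cannot lie below the region.

**Corollary 1 (Hinnosaar's Implications for Contest Design).** *Consider contests with at least three players.*

1. *Reordering the groups leaves total effort unchanged.*
2. *Total effort rises strictly when a player is added, when a group is split by a new disclosure, or when two groups are made more equal in size while keeping their combined size.*
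3. *For a given number of players, total effort is lowest when all move at once and highest when they move one at a time. With a cap on the number of periods, it is highest when they are spread as evenly as possible.*

## 6 Discussion

The proof makes two points explicit. The first is global optimality. Uniqueness of the solution to a group's first-order conditions does not by itself rule out a large deviation by one member. The case $m=1$ of Lemma 1 does.

The second is where to compare two contests. The arXiv proof evaluates the weights $g_k=hp_k$ at the equilibrium of the less informative contest, where some of the relevant weights can be negative. For instance, in comparing $(3)$ with $(1,1,1)$, one finds $g_3(2/3)=-2/27$. Working at and above the equilibrium of the more informative contest avoids this difficulty.

Hinnosaar also extends his results to other functions $h$, taking the required shape of the inverted best responses and the signs of the weights as assumptions. I have treated Tullock payoffs, for which the theorems are unconditional and these properties must be proved.

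## References

Dixit, A. (1987). Strategic behavior in contests. *American Economic Review* 77(5), 891–898.

Glazer, A. and R. Hassin (2000). Sequential rent seeking. *Public Choice* 102, 219–228.

Harper, L. H. (1967). Stirling behavior is asymptotically normal. *Annals of Mathematical Statistics* 38(2), 410–414.

Hinnosaar, T. (2018). Optimal sequential contests. arXiv:1802.04669, as revised.

Hinnosaar, T. (2024). Optimal sequential contests. *Theoretical Economics* 19(1), 207–244.

Kahana, N. and D. Klunover (2018). Sequential lottery contests with multiple participants. *Economics Letters* 163, 126–129.

Linster, B. G. (1993). Stackelberg rent-seeking. *Public Choice* 77(2), 307–321.

Liu, L. L. and Y. Wang (2007). A unified approach to polynomial sequences with only real zeros. *Advances in Applied Mathematics* 38(4), 542–560.

Monderer, D. and L. S. Shapley (1996). Potential games. *Games and Economic Behavior* 14(1), 124–143.

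# Appendix

## A Proofs

### A.1 Proof that Inverted Best Responses Are Regular (Lemma 1)

Call a real polynomial $f$ *regular* if $f(0)=0$, $f(1)=1$, and all its complex roots lie in $[0,1)$. Let $r$ be its highest root. Since $f$ is a positive multiple of a product of factors $X-\rho$ with $\rho\le r$, both $f$ and $f'$ are positive on $(r,1]$. Hence its restriction to $[r,1]$ has an increasing inverse $f^{-1}:[0,1]\to[r,1]$.

**Lemma 1 (Single Crossing).** *Let $f$ be regular with highest root $r$, let $m\ge1$ be an integer, and put $F=(1-mD)f$.*

*(a) $F$ is regular.*

*(b) The highest root of $F$ exceeds $r$, except when $f=X$ and $m=1$, in which case $F=X^2$.*

*(c) For $a\in[0,1)$ and $X\in(r,1)$, the sign of $F(X)-a$ is the sign of $X-F^{-1}(a)$.*

*Proof.* If $f=X$ and $m=1$, then $F=X^2$ and the claims are immediate. Otherwise, $P=hf^m=(1-X)f^m/X$ is a polynomial with all roots in $[0,1]$, and its two highest distinct roots are $r$ and $1$. (If $r=0$, then $f^m=X^d$ with $d\ge2$, so this root survives the division by $X$.) Dividing (3) by $X(1-X)P$ gives

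$$
\frac{F(X)}{X(1-X)f(X)}=-\frac{P'(X)}{P(X)}=\sum_{\rho}\frac1{\rho-X}, \tag{7}
$$

where $\rho$ runs over the roots of $P$ with multiplicity.

If $X$ is not real, the imaginary parts of the summands all have the same strict sign. If $X$ is real and outside $[0,1]$, the summands themselves do. So $F$ has no roots outside $[0,1]$. Also $F(0)=0$ and $F(1)=1$, because $Df$ vanishes at $0$ and $1$. This proves (a).

On $(r,1)$, the sum in (7) increases strictly from $-\infty$ to $+\infty$, and the denominator on the left is positive. Thus $F$ has exactly one root $R$ in $(r,1)$ and is negative on $(r,R)$. By (a), $R$ is its highest root, and $F$ increases strictly from $0$ to $1$ on $[R,1]$. This proves (b) and (c). ∎

The polynomial $X$ is regular, so every $f_t$ and every $p_k$ is regular.

### A.2 Proof of the Characterization Theorem (Theorem 1)

I show by backward induction that, after any history through period $t$, the remaining game has a unique equilibrium, with total effort

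$$
X=f_t^{-1}(X_t)\ \text{ if }X_t<1,\qquad X=X_t\ \text{ if }X_t\ge1. \tag{8}
$$

This is trivial for $t=T$. Assume it for some $t\ge1$, and write $f=f_t$, $r=\underline X_t$, and $b=X_{t-1}$. It remains to solve the simultaneous game among $\mathcal I_t$ in which the total is given by (8). In this game, the payoff from a positive effort has the sign of $1-X_t$.

*Step 1: Corners.* If $b\ge1$, every positive effort makes a loss, so all players choose zero. If $b=0$ and $\mathcal I_t=\{n\}$, the payoff is $1-x_n$ for all $x_n\ge0$, so player $n$ chooses zero; here $f_{t-1}=X^2$. Both cases agree with (4), and with (8) for $t-1$. Exclude them from now on.

Any equilibrium has $X_t<1$. Otherwise some member of $\mathcal I_t$ exerts positive effort, and she gains by dropping it to zero if $X_t>1$, or by halving it if $X_t=1$. Given $X_t<1$, an inactive player who earns zero would gain from a small positive effort. So only player $n$ could be inactive, and only if $X=0$. That would force $b=0$ and $\mathcal I_t=\{n\}$, which is excluded.

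Every equilibrium is therefore *interior*, meaning that $X_t<1$ and $x_i>0$ for all $i\in\mathcal I_t$. An interior profile gives these players positive payoffs and induces a total $X\in(r,1)$.

*Step 2: Best responses.* Fix an interior profile and a player $i\in\mathcal I_t$, and put $a=X_t-x_i\in[0,1)$. Efforts of at least $1-a$ earn her at most zero. So does zero effort, because $a>0$ if $i=n$. Her remaining efforts are $f(Y)-a$, where the induced total $Y$ ranges over $(f^{-1}(a),1)\subseteq(r,1)$. They pay $U(Y)=(f(Y)-a)h(Y)$. By (3) with $m=1$ and $Dh=-h$,

$$
DU=h\cdot\big[a-(1-D)f\big].
$$

By Lemma 1(c) with $m=1$, there is a point $Y_0$ such that $U'(Y)$ has the sign of $Y_0-Y$ throughout $(r,1)$. So $x_i$ is a global best response if and only if $U'(X)=0$. Since $x_i=f(X)-a$, this condition reads

$$
x_i=Df(X). \tag{9}
$$

*Step 3: Uniqueness and existence.* In an equilibrium, summing (9) over $\mathcal I_t$ gives $f(X)-b=n_tDf(X)$, that is, $f_{t-1}(X)=b$. Lemma 1(c) with $m=n_t$ forces $X=f_{t-1}^{-1}(b)$, and (9) then determines every effort.

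Conversely, let $X=f_{t-1}^{-1}(b)$. By Lemma 1(b), $r\le\underline X_{t-1}\le X<1$. Equality $X=r$ would require $b=0$, $t=T$, and $n_T=1$, which is excluded. Hence $X\in(r,1)$, and the efforts defined by (9) are positive. They give

$$
X_t=b+n_tDf(X)=f(X)<1.
$$

The profile is thus interior and induces the total $X$, so it is an equilibrium by Step 2. Each effort equals $[f(X)-b]/n_t$. This proves (4), and (8) for $t-1$, completing the induction.

Starting from $X_0=0$, we obtain $X^*=f_0^{-1}(0)=\underline X_0$ and $X_t=f_t(X^*)$ for every $t$. The formula for efforts on the equilibrium path follows. ∎

### A.3 Proof of the Information Theorem (Theorem 2)

Write $f_{\mathbf n}$ for the polynomial $f_0$ of the contest $\mathbf n$. Substituting $w=-D$ in (5) and using (2),

$$
f_{\mathbf n}=\prod_t(1-n_tD)\,X=X+\sum_{k\ge1}S_k(\mathbf n)(-D)^kX.
$$

We have $DX=hp_1$, and (3) with $m=1$ gives $-D(hp_k)=hp_{k+1}$. Hence $(-D)^kX=-hp_k$, which proves (6). By Theorem 1, total effort therefore depends only on $\mathbf S(\mathbf n)$.

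Let $z_k$ be the highest root of $p_k$. By Lemma 1(b), $0=z_1<z_2<\cdots<1$.

**Lemma 2 (Comparison).** *Suppose $\widehat{\mathbf n}$ has $T\ge2$ periods and $\mathbf S(\mathbf n)<\mathbf S(\widehat{\mathbf n})$, with strict inequality at level $j$. Then $f_{\mathbf n}>f_{\widehat{\mathbf n}}$ on $(z_T,1)$. If $j<T$, the inequality also holds at $z_T$.*

*Proof.* The measures of both contests vanish above level $T$. So $j\le T$, and (6) gives

$$
f_{\mathbf n}-f_{\widehat{\mathbf n}}=\sum_{k=1}^T\big[S_k(\widehat{\mathbf n})-S_k(\mathbf n)\big]\,h\,p_k.
$$

On $[z_T,1)$ every term is nonnegative, and term $j$ is positive wherever $X>z_j$. ∎

*Proof of Theorem 2.* Let $\mathbf S(\mathbf n)<\mathbf S(\widehat{\mathbf n})$, let $T$ be the number of periods in $\widehat{\mathbf n}$, and put $\widehat X=X^*(\widehat{\mathbf n})$. If $T=1$, both contests are simultaneous. Their totals are then given by $1-1/S_1$, which increases strictly in $S_1$.

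Now let $T\ge2$. It suffices to show that

$$
f_{\mathbf n}>f_{\widehat{\mathbf n}}\quad\text{on }[\widehat X,1). \tag{10}
$$

Indeed, $f_{\widehat{\mathbf n}}\ge0$ on this interval, so (10) puts every root of the regular polynomial $f_{\mathbf n}$ strictly below $\widehat X$. Let $\mathbf 1=(1,\dots,1)$ have $T$ entries, so that $f_{\mathbf 1}=p_T$.

Suppose first that $\widehat{\mathbf n}\ne\mathbf 1$. By (5), $\mathbf S(\mathbf 1)<\mathbf S(\widehat{\mathbf n})$, with strict inequality at level $1$. Lemma 2 applied to this pair gives $f_{\widehat{\mathbf n}}(z_T)<p_T(z_T)=0$, so $\widehat X>z_T$. Lemma 2 applied to $\mathbf n$ and $\widehat{\mathbf n}$ now gives (10).

Suppose instead that $\widehat{\mathbf n}=\mathbf 1$, so that $\widehat X=z_T$. If $\mathbf n$ has fewer than $T$ players, Lemma 2 with $j=1$ gives (10). Otherwise $\mathbf n$ has exactly $T$ players, and two of them share a period because $\mathbf n\ne\mathbf 1$. Then $S_2(\mathbf n)<\binom T2=S_2(\mathbf 1)$, and Lemma 2 with $j=2$ gives (10) whenever $T\ge3$. The only remaining case is the excluded pair $\mathbf n=(2)$, $\widehat{\mathbf n}=(1,1)$. ∎

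### A.4 Proof of the Implications for Contest Design (Corollary 1)

Reordering the groups does not change the product (5), which proves part 1.

For part 2, allow empty groups, which contribute the factor $1$. Adding a player raises a coefficient of one factor. Splitting a group or evening out two groups changes a pair of factors

$$
(1+aw)(1+bw)=1+(a+b)w+ab\,w^2
$$

by raising $ab$ while keeping $a+b$ fixed. All other factors have nonnegative coefficients. So each of these changes raises $\mathbf S$, and Theorem 2 applies.

For part 3, every $n$-player contest arises from $(n)$ by splitting groups and can be split further into $(1,\dots,1)$. Under a cap on the number of periods, part 2 shows that no two groups in a maximizer, counting empty ones, differ in size by more than one. This determines the group sizes up to their order. ∎
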